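# Smooth ℚ-homology planes beyond the Negativity Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pełka classified the smooth ℚ-homology planes $S=X\setminus D$ of log general type with $\kappa(K_X+\frac12D)=-\infty$. We remove this hypothesis for all towers with at least two centers: the surfaces missing from his list are exactly those arising from nine explicit configurations. For an arbitrary number of centers, we describe all surfaces satisfying the weaker, numerical condition $K_X\cdot(K_X+D)=0$. No new ℤ-homology planes appear in either case. We also prove, without any hypothesis on $K_X+\frac12D$, that $D$ has at most ten maximal twigs, which is optimal. Finally, we show that the conjectures of Koras and of tom Dieck–Petrie fail for ℚ-homology planes.

## 1. Introduction

All varieties are complex. By a *ℚ-homology plane* we mean a smooth surface with the rational homology of a point. Unless stated otherwise, $S$ is a ℚ-homology plane of log general type, $(X,D)$ is its minimal log smooth completion, and $K=K_X$.

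Palka's *Negativity Conjecture* [Pa, 4.7] predicts that $\kappa(K+\frac12D)=-\infty$. Pełka [Pe, Theorem 1.6] proved that the surfaces with this property form 39 explicit towers. We call them *Pełka's list*. He deduced that they satisfy conjectures of tom Dieck–Petrie, Flenner–Zaidenberg and Koras [Pe, Theorem 1.3]. The aim of this article is to continue the classification when negativity is not assumed.

The basic invariant is
$$\chi(S):=\chi(\mathcal T_X(-\log D))=h^0(2K+D)=K\cdot(K+D)=10-\sum_{C\subseteq D}(C^2+3),$$
where $C$ runs over the components of $D$. It depends only on the weighted graph of $D$, and it vanishes on Pełka's list. Its vanishing is known as *weak rigidity*.

We use the terminology of [Pe], except that we allow nodal components.

**Definition 1.1.** A *bubble* is a $(-1)$-curve $A\not\subseteq D$ which meets $D$ transversally in exactly two points.

Let $R$ be a reduced curve on a normal projective surface $Y$, with $\operatorname{Sing}Y\subseteq R$. The *minimal resolution* $(X',D')$ of $(Y,R)$ is the smallest resolution on which the reduced preimage $D'$ of $R$ has only ordinary nodes. An *expansion* with $n$ centers replaces each of $n$ chosen nodes of $D'$, by blowing up nodes, with a chain containing a unique $(-1)$-curve. These $n$ curves are then left out of the boundary. Each chain is determined by a *weight* in $\mathbb Q_{>0}$. We say that the complement of the resulting boundary *arises from* $(Y,R)$.

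Thus a surface in a tower with $n$ centers has $n$ disjoint bubbles. Our first result completes the classification for $n\geq2$. The pairs $\mathcal K_i$ and $\mathcal E_j$ are defined in the Table at the end of the article.

**Theorem 1.2.** *Let $S$ be a smooth ℚ-homology plane of log general type.*

*(a) If $(X,D)$ has three disjoint bubbles, then $S$ is in Pełka's list.*

*(b) If $(X,D)$ has two disjoint bubbles, then either $S$ is in Pełka's list, or $S$ arises from one of the nine pairs $\mathcal K_1,\mathcal K_2,\mathcal K_3,\mathcal E_1,\dots,\mathcal E_6$.*

*Conversely, infinitely many ℚ-homology planes arise from each of these pairs. All of them are of log general type, have two disjoint bubbles, and have $H_1(S;\mathbb Z)\neq0$. The pair $(\chi(S),\kappa(K+\frac12D))$ equals $(0,0)$ for $\mathcal K_i$ and $(1,2)$ for $\mathcal E_j$.*

The second result assumes nothing about bubbles and replaces negativity by weak rigidity.

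**Definition 1.3.** A pair $(Y,R)$ as above is *admissible* if $Y$ is rational, has only singularities of type $\mathrm A_k$, and on the minimal resolution of $Y$ the proper transform of $R$ meets each exceptional chain once, transversally, in an end component.

It is *special* if, in addition, $R$ has rational components and only simple (ADE) singularities, $Y\setminus R$ is affine with Euler characteristic $1$, and one of the following holds.

(a) $\rho(Y)=2$ and $Y$ has a $\mathbb P^1$-fibration with $k\in\{2,3,4\}$ double fibers, each containing two points of type $\mathrm A_1$. There are no other singular points, and $2K_Y+R\equiv(\frac k2-1)F$ for a fiber $F$.

(b) $Y$ is a del Pezzo surface of rank one and type $3\mathrm A_2$, $\mathrm A_1+2\mathrm A_3$ or $\mathrm A_1+\mathrm A_2+\mathrm A_5$, and $R\equiv-2K_Y$.

**Theorem 1.4.** *A smooth ℚ-homology plane $S$ of log general type has $\chi(S)=0$ if and only if it is in Pełka's list or arises from a special pair. In the latter case $\kappa(K+\frac12D)\in\{0,1\}$, and $\#H_1(S;\mathbb Z)$ is divisible by $2$ or $3$.*

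The two theorems have the following immediate consequence.

**Corollary 1.5.** *If $\#H_1(S;\mathbb Z)$ is prime to $6$, then $S$ is in Pełka's list if and only if $\sum_{C\subseteq D}(C^2+3)=10$. Every ℤ-homology plane of log general type with two disjoint bubbles is in Pełka's list.*

Tono [To, 4.4] bounded the number of maximal twigs of $D$ by $17$, and Pełka obtained the bound $10$ for his list [Pe, Corollary 1.7(a)]. The latter bound always holds.

**Theorem 1.6.** *For every smooth ℚ-homology plane of log general type, $D$ has at most $10$ maximal twigs. This bound is attained.*

Two other consequences of negativity do not extend. The Koras Conjecture asserts that $\#\operatorname{Aut}(S)\leq6$. The tom Dieck–Petrie Conjecture, in the form [Pe, 1.1(a)], asserts that some birational morphism $X\to\mathbb P^2$ maps $D$ to a union of lines and conics.

**Proposition 1.7.** *There is a smooth ℚ-homology plane of log general type violating both conjectures, and another one with at least $24$ automorphisms.*

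We do not obtain a complete classification. Special pairs with at most one center are characterized but not enumerated. The case where $\chi(S)>0$ and there are no two disjoint bubbles remains open, also for ℤ-homology planes. Example 8.1 shows that it occurs for ℚ-homology planes.

The minimal model program for $(X,\frac12D)$, used when $\chi(S)=0$, is due to Palka [Pa] and is the main tool of [Pe]. For $\chi(S)>0$ we follow Flenner and Zaidenberg [FZ] in viewing $H^2(\mathcal T_X(-\log D))$ as dual to a space of twisted logarithmic $1$-forms. Our key observation is that two bubbles force one of these forms to be proportional to an untwisted one. Counting twigs by the Bogomolov–Miyaoka–Yau inequality goes back to [ZO, To]. We combine it with Miyaoka's estimate for line subbundles of the cotangent bundle [Mi].

Sections 2 and 3 are preparatory. Theorem 1.4 is proved in Section 4, Theorem 1.2 in Sections 5 and 6, and Theorem 1.6 in Section 7. Section 8 proves Proposition 1.7.

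## 2. Preliminaries

We write $e$ for the topological Euler characteristic and $\#D$ for the number of components of $D$. For a component $C$ we put $\beta_D(C)=C\cdot(D-C)$. For a twig $T$ with tip $T_1$, we denote by $d(T)$ its discriminant and put $\operatorname{ind}(T)=d(T-T_1)/d(T)$.

The following facts are standard, see [Pe, Lemmas 2.1, 2.3, Remark 3.4 and Section 10]. Part (b) is proved in [GM], and the inequality in (d) in [KNS].

**Lemma 2.1.**

(a) *A log smooth pair $(X,D)$ completes a ℚ-homology plane if and only if $X$ is rational, $D$ is a rational tree, and its components form a basis of $\operatorname{NS}_{\mathbb Q}(X)$. Every ℚ-homology plane is affine.*

(b) *$S$ contains no topologically contractible curve.*

(c) *A smooth surface of log general type has a unique minimal log smooth completion.*

(d) *The negative part of the Zariski decomposition $K+D=P+N$ is the sum of the barks of the maximal twigs $T$ of $D$, and $P^2\leq3$. Thus*
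$$P^2=\chi(S)-2+\sum_T\operatorname{ind}(T),\qquad P\cdot D=-2+\sum_T\Big(1-\frac1{d(T)}\Big).$$

(e) *We have $\chi(\mathcal O_X(2K+D))=\chi(S)$ and $h^0(\mathcal T_X(-\log D))=0$. Hence, by Serre duality, $h^0(\Omega^1_X(\log D)\otimes K)\geq\chi(S)$.*

We also need the Suzuki–Zaidenberg formula, see [Gu].

**Lemma 2.2.** *Let $U\to B$ be a surjection from a smooth affine surface onto a smooth curve, with irreducible general fiber $G$ and $e(G)<0$. Then*
$$e(U)=e(B)e(G)+\sum_b\big(e(G_b)-e(G)\big),$$
*and every degenerate fiber $G_b$ contributes a positive term.*

## 3. Expansions and minimal models

**Lemma 3.1.** *Let $A_1,\dots,A_n$ be disjoint bubbles. Let $(X',D')$ be a smooth completion of $U=S\setminus\bigcup A_i$ such that $D'$ has only ordinary nodes. Assume that $C^2\leq-2$ for every smooth component $C$ of $D'$ with $\beta_{D'}(C)\leq2$. Then $S$ is obtained from $(X',D')$ by an expansion with $n$ centers.*

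*Proof.* Blowing up the singular points of the components of $D'$ gives the minimal log smooth completion of $U$. So there is a morphism $X\to X'$ by Lemma 2.1(c).

Suppose $A_i$ maps onto a curve $C$. Then $C^2\geq-1$, and at most two branches of $C$ pass through nodes of $D'$. By assumption $C$ is nodal, so $D'=C$. This contradicts $\#D'=\rho(X')+n$. Hence each $A_i$ is contracted.

Since $A_i$ lies on a cycle of $D+\sum A_j$, it is obtained by blowing up nodes only. Different bubbles lie over different nodes because $D$ is connected. Finally, $A_i$ meets $D$ only twice, so no other point of it is blown up. ∎

Let $(Y,R)$ be admissible. Let $\alpha\colon\hat Y\to Y$ be the minimal resolution of $Y$, let $\hat R$ be the proper transform of $R$, and put $\hat D=\hat R+\operatorname{Exc}\alpha$. We write
$$M=2K_Y+R,\qquad\sigma=\sum\frac{k}{k+1},$$
with one summand for each point of type $\mathrm A_k$.

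Number each exceptional chain $T_1,\dots,T_k$ so that $T_k$ meets $\hat R$. The divisor $\hat D-\alpha^*R$ has coefficient $1-\frac j{k+1}$ on $T_j$, and its square is $-\sigma$. By Riemann–Roch,
$$\chi(\mathcal O(mK_{\hat Y}+\hat D))=1+\tfrac12\big((mK_Y+R)\cdot((m-1)K_Y+R)-\sigma\big).\tag{1}$$

Suppose that the proper transform $\hat\Gamma$ of a curve $\Gamma\subseteq Y$ is a $(-1)$-curve. The inverse Cartan matrix of $\mathrm A_k$ has positive entries and diagonal $j(k+1-j)/(k+1)$. This gives two facts.

(2) If $\Gamma^2<0$, then $\hat\Gamma$ meets $\operatorname{Exc}\alpha$ at most once, in an end of a chain.

(3) If $\Gamma^2=0$, then $\hat\Gamma$ meets $\operatorname{Exc}\alpha$ either in two chains of type $\mathrm A_1$, or only in the middle of a chain of type $\mathrm A_3$.

**Lemma 3.2.** *Assume $\chi(S)=0$ and $\kappa(K+\frac12D)\geq0$. Any collection of disjoint bubbles extends to a collection $A_1,\dots,A_n$ of disjoint bubbles for which there is an admissible pair $(Y,R)$ with the following properties.*

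(a) *There is a birational morphism $X\to Y$ mapping $D$ onto $R$ and $S\setminus\bigcup A_i$ isomorphically onto $Y\setminus R$.*

(b) *The pair $(Y,\frac12R)$ is klt, $M$ is nef, and no curve $\Gamma$ satisfies $\Gamma^2<0$, $M\cdot\Gamma=0$ and $K_Y\cdot\Gamma<0$.*

(c) *$M\cdot(K_Y+R)=\sigma-2$.*

*Proof.* Contract the given bubbles. Then keep contracting curves $\Gamma$ with $\Gamma^2<0$ such that either $M\cdot\Gamma<0$, or $M\cdot\Gamma=0$ and $K_Y\cdot\Gamma<0$. The complement of $R$ remains an affine open subset of $S$. In particular $R$ is connected and $R\neq\Gamma$.

We check that admissibility is preserved. If $K_Y\cdot\Gamma<0$, then $\hat\Gamma$ is a $(-1)$-curve, and $\Gamma$ contracts to a smooth point by (2). Otherwise $\Gamma\subseteq R$ and
$$0>M\cdot\Gamma=K_{\hat Y}\cdot\hat\Gamma+2p_a(\hat\Gamma)-2+\beta_{\hat R}(\hat\Gamma)+\sigma_\Gamma,$$
where $\sigma_\Gamma$ is the part of $\sigma$ coming from points on $\Gamma$. Since $\beta_{\hat R}(\hat\Gamma)\geq1$, the curve $\hat\Gamma$ is a $(-2)$-curve which meets the rest of $\hat R$ once and meets at most one chain. Contracting $\Gamma$ thus creates or extends an exceptional chain of the required kind.

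Each step is $M$-nonpositive. So it preserves the klt property and all the numbers $h^0(mM)$, $m\geq1$. As $\kappa(M)\geq0$, the final pair satisfies (b).

Factor $X\to\hat Y$ into blowdowns. Consider one with exceptional curve $E$, and put $l=(2K+D)\cdot E$, where $K$ and $D$ now denote the current images. It increases $\chi(\mathcal O(2K+D))$ by $l(l+1)/2\geq0$. The initial value is $0$. The final value is at most $0$, since $h^0=0$ and $h^2=h^0(-K_{\hat Y}-\hat D)=0$. Hence the final value is $0$, which gives (c) by (1), and $l\in\{0,-1\}$ at each step.

If $E\subseteq D$, this means $\beta_D(E)\in\{2,3\}$. If $E\not\subseteq D$, then $E\cdot D\leq2$, so $E$ meets $D$ transversally in two smooth points by Lemma 2.1(b). In both cases $E$ is contracted to a singular point of the image of $D$. Therefore the curves $E\not\subseteq D$ avoid the images of all earlier exceptional curves. So they are disjoint bubbles on $X$, which proves (a). ∎

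## 4. Proof of Theorem 1.4

**Proposition 4.1.** *The pair $(Y,R)$ from Lemma 3.2 is special.*

*Proof.* Each $A_i\cap S$ is isomorphic to $\mathbb C^*$, so $e(Y\setminus R)=1$. The singularities of $R$ are simple because $(Y,\frac12R)$ is klt.

Suppose $M^2>0$. Since $3K_{\hat Y}+\hat D=K_{\hat Y}+\lceil\alpha^*M\rceil$, Kawamata–Viehweg vanishing shows that (1) is nonnegative for $m=3$. Thus
$$M\cdot(M+K_Y)\geq\sigma-2=M\cdot(M-K_Y),$$
so $K_Y\cdot M\geq0$. For $m=1$, the number (1) is $p_a(\hat D)\geq0$. Thus $(K_Y+R)\cdot R\geq(K_Y+R)\cdot M$, so $K_Y\cdot(K_Y+R)\leq0$. Subtracting, we get $K_Y^2\geq0$.

Now $-K_{\hat Y}$ is effective by Riemann–Roch, so $K_Y\cdot M=0$. The Hodge index theorem gives $K_{\hat Y}\equiv0$, which is impossible. Hence $M^2=0$.

Assume $M\not\equiv0$. Then $K_Y\cdot M=-(K_Y+R)\cdot M<0$, because $K_Y+R$ is big. By abundance, $M$ defines a $\mathbb P^1$-fibration, and its fibers are irreducible by Lemma 3.2(b). If instead $M\equiv0$, then by the same lemma a $K_Y$-extremal contraction is not birational. We are left with two cases.

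*Case 1: $Y$ has a $\mathbb P^1$-fibration with irreducible fibers, and $M\equiv cF$ with $c\geq0$.* Then $R\cdot F=4$. Let $\Gamma$ be a reduced fiber through a singular point. The second possibility in (3) would give $M\cdot\Gamma\in\frac12+\mathbb Z$, whereas $M\cdot\Gamma=0$. So $\Gamma$ is a double fiber with two points of type $\mathrm A_1$. If there are $k$ such fibers, then $\sigma=k$, and Lemma 3.2(c) gives $2c=k-2$. The bound $k\leq4$ is shown in (5) below.

*Case 2: $\rho(Y)=1$ and $M\equiv0$.* Then $\sigma=2$, so the singularity type is one of those in Definition 1.3(b), or $4\mathrm A_1$. In the last case $K_{\hat Y}$ and the exceptional curves would span a finite-index sublattice of the unimodular lattice $\operatorname{NS}(\hat Y)$, with discriminant $5\cdot2^4$. This number is not a square. ∎

**Lemma 4.2.** *Let $(X,D)$ be a possibly trivial expansion of the minimal resolution of a special pair, and let $\pi\colon X\to Y$ be the induced morphism. Then $2K+D-\pi^*M$ is effective and $\pi$-exceptional. Every smooth component $C$ of $D$ with $\beta_D(C)\leq2$ has $C^2\leq-2$.*

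*Proof.* The first assertion holds for $(\hat Y,\hat D)$. Simple singularities are resolved by blowing up points of multiplicity $\mu\leq3$ on the reduced total transform. Each such blowup adds $3-\mu$ times the exceptional curve to the pullback of $2K+D$. Blowing up a node adds it once, so omitting the bubbles preserves effectivity.

If $C$ is not $\pi$-exceptional, it follows that $0\leq(2K+D)\cdot C=\beta_D(C)-4-C^2$. Exceptional $(-1)$-curves of the minimal resolution are branching, and those passing through a center cease to be $(-1)$-curves. This proves the second assertion. ∎

*Proof of Theorem 1.4.* Assume that $\chi(S)=0$ and that $S$ is not in Pełka's list. Then $\kappa(K+\frac12D)\geq0$, so $S$ arises from a special pair by Proposition 4.1 and Lemmas 4.2 and 3.1.

Conversely, let $S$ be any ℚ-homology plane arising from a special pair. By Lemma 4.2, $\kappa(2K+D)=\kappa(M)\in\{0,1\}$ and $h^0(2K+D)=h^0(M)$. Since $D$ is big, so is $2(K+D)=(2K+D)+D$. Thus $S$ is of log general type.

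The divisor $M$ is not Cartier at any singular point, so a member of $|M|$ must pass through all of them. This is impossible if $M\equiv0$. In case (a), such a member would be vertical and contain all $k$ reduced double fibers. Their sum is numerically $\frac k2F$, which is too large. Hence $\chi(S)=0$.

Finally, $\operatorname{Cl}(Y)$ has an element of order $2$ or $3$. In case (a) take the difference of two reduced double fibers. In case (b) take a multiple of $M$, which is torsion and generates each local class group. This element defines a connected cyclic étale cover of $Y\setminus\operatorname{Sing}Y$. The centers of the expansion lie on cycles, hence over smooth points of $Y$. So the cover pulls back to a connected étale cover of $S$. ∎

## 5. Special pairs with at least two centers

Let $S$ arise from a special pair by an expansion with $n$ centers. Then $\#R=\rho(Y)+n$. Let $r_p$ be the number of branches of $R$ at $p$. Since $e(R)=e(Y)-1=\rho(Y)+1$, we have
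$$\sum_p(r_p-1)=2n+\rho(Y)-1.\tag{4}$$

### 5.1. Case $\rho(Y)=1$

**Lemma 5.1.** *In case (b) of Definition 1.3, all singular points of $Y$ lie on one component of $R$, and $n\leq1$.*

*Proof.* For a component $\Gamma$ of $R$, the equality $M\cdot\Gamma=0$ gives $\sigma_\Gamma\in\mathbb Z$. This proves the first claim.

Put $d=K_Y^2\in\{1,2,3\}$. Any other component $C$ lies in the smooth locus, so $C^2=(K_Y\cdot C)^2/d$ is an integer. Hence $-K_Y\cdot C\geq d$. As $-K_Y\cdot R=2d$, there is at most one such component. ∎

### 5.2. Case $\rho(Y)=2$

For a fiber $F$ put $\varepsilon(F)=e(F\setminus R)+2$. Since $e(Y\setminus R)=1$, we have $\sum_F\varepsilon(F)=5$. There are four kinds of fibers.

* A smooth fiber not in $R$ has $\varepsilon(F)=\sum_p((R\cdot F)_p-1)$. Let $\varepsilon'$ be the sum of these numbers.
* A double fiber $2\Gamma$ not in $R$ has $\hat R\cdot\hat\Gamma=1$. So $\varepsilon\geq1$, and it contains no singular point of $R$. Let $k_1$ be the number of such fibers.
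* A smooth fiber in $R$ has $\varepsilon=2$ and $F\cdot(R-F)=4$. Let $f$ be their number.
* A double fiber $2\Gamma$ with $\Gamma\subseteq R$ has $\varepsilon=2$ and $\Gamma\cdot(R-\Gamma)=2$. Let $k_2$ be their number.

Using (4), we obtain
$$k_1+2k_2+2f+\varepsilon'\leq5,\qquad2n+1\leq4f+2k_2+\varepsilon'.\tag{5}$$
These inequalities do not use the bound on $k=k_1+k_2$, and they imply $k\leq4$.

**Proposition 5.2.** *If $n\geq2$, then $n=2$ and $Y\setminus R$ is isomorphic to the open part of $\mathcal K_1$, $\mathcal K_2$ or $\mathcal K_3$.*

*Proof.* Since $k\geq2$, the inequalities (5) give $n=2$ and
$$(k_1,k_2,f,\varepsilon')\in\{(2,0,1,1),\ (1,1,1,0),\ (0,2,0,1)\}.$$
In particular $k=2$ and $M\equiv0$.

Take the double cover of the base branched under the two double fibers. The normalized pullback of $Y$ is a Hirzebruch surface $\mathbb F_m$. It has an involution $\iota$ with four isolated fixed points, covering $x\mapsto-x$. The preimage $\tilde R\equiv-2K_{\mathbb F_m}$ of $R$ passes through the fixed points.

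We first reduce to $k_2=0$. Assume $k_2>0$. Then $R$ contains no section, because a section passes through a singular point of every double fiber.

Suppose $m>0$, and let $\Sigma$ be the negative section. Its image in $Y$ is a section through two points of type $\mathrm A_1$, so it has integral square. Hence $m$ is even and $\tilde R\cdot\Sigma=4-2m\leq0$. But $\Sigma$ meets $\tilde R$ and is not contained in it, a contradiction.

So $m=0$ and $\iota(x,y)=(-x,-y)$. The second projection induces another fibration as in Definition 1.3(a). Its double fibers are sections of the first one, so they are not in $R$. Passing to it, we may assume $(k_1,k_2,f,\varepsilon')=(2,0,1,1)$.

Since $\#R=4$, the curve $R$ now consists of a fiber, two sections and a bisection. The sections contain all four singular points of $Y$. The bisection is therefore ramified at both double fibers, and since it is rational, it splits on $\mathbb F_m$. Thus $\tilde R$ consists of two fibers $x=\pm a$, two invariant sections $\Sigma_1,\Sigma_2$, and sections $\Sigma_3$ and $\Sigma_4=\iota(\Sigma_3)$.

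Away from $x=\pm a$, the four sections are disjoint except over two points $x=\pm b$, where exactly two of them meet. After relabeling, the pair meeting over $b$ is
$$(\Sigma_1,\Sigma_4),\quad(\Sigma_1,\Sigma_2)\quad\text{or}\quad(\Sigma_3,\Sigma_4).\tag{6}$$

Choose the fiber coordinate in which the sections are $0,\infty,1,\lambda(x)$. The involution gives $\lambda(-x)=\lambda(x)^{-1}$ and $\lambda(0)=\lambda(\infty)=-1$. Moreover,
$$b\in\lambda^{-1}\{0,1,\infty\}\subseteq\{\pm a,\pm b\}.$$
So $\lambda$ is nonconstant and $\deg\lambda\geq2$.

By the Hurwitz formula this preimage has at least $\deg\lambda+2$ points. Hence $\deg\lambda=2$, and both branch values lie in $\{0,1,\infty\}$. The set of branch values is invariant under inversion, so it is $\{0,\infty\}$. After rescaling $x$,
$$\lambda=-\Big(\frac{x-1}{x+1}\Big)^2.$$
Thus $b=1$ in the first case of (6), and $b=\pm i$ in the other two.

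Over each $x\neq\pm a$, three disjoint sections trivialize the $\mathbb P^1$-bundle. The involution is determined by its action on the sections. So each case of (6) determines $Y\setminus R$ up to isomorphism. The curves in the Table realize the three cases in order. They have bidegree $(4,4)$, are smooth at the fixed points, and have only nodes, tacnodes and ordinary triple points. Hence the pairs $\mathcal K_i$ are special. ∎

**Remark 5.3.** Each $\mathcal K_i$ gives infinitely many ℚ-homology planes. By Lemma 2.1(a), we need $D$ to be a tree, and no nonzero numerical relation among the components of $R$ may have order zero along both bubbles. Denote the sections, the bisection and the fiber in $R$ by $H_1$, $H_2$, $H_3$ and $F$.

For $\mathcal K_1$, take the two points of $H_3\cap F$ as centers, with different weights. The condition holds because $H_1$ and $H_2$ are numerically independent.

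For $\mathcal K_2$ and $\mathcal K_3$, take the unique ordinary node of $R$ with weight $1$. As the second center take the point where $H_3$ meets the exceptional curve over the triple point on $H_1$, with any weight. The relation $H_1\equiv H_2$ has nonzero order along the second bubble only. The other relation is $H_1+H_2\equiv H_3+F$ for $\mathcal K_2$ and $H_1+H_2\equiv H_3-F$ for $\mathcal K_3$. It has nonzero order along the first bubble.

## 6. ℚ-homology planes with $\chi>0$

In this section we assume that $\chi(S)>0$ and that $A_1,A_2$ are disjoint bubbles. Put $D^+=D+A_1+A_2$ and $U=X\setminus D^+$. The surface $U$ is affine, has $e(U)=1$, and contains no curve isomorphic to $\mathbb C^1$. Its units modulo constants form a group of rank two, so $h^0(\Omega^1_X(\log D^+))=2$.

**Lemma 6.1.** *There is a nonzero $\theta\in H^0(\Omega^1_X(\log D^+))$ whose divisor of zeros $Z$ satisfies $h^1(\mathcal O_Z)>0$.*

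*Proof.* We have $(2K+D^+)\cdot A_i=-1$, so $h^0(2K+D^+)=\chi(S)$. Consider the pencil of linear maps
$$\theta\wedge{}\colon H^0(\Omega^1_X(\log D)\otimes K)\longrightarrow H^0(2K+D^+).$$
By Lemma 2.1(e), the source has dimension at least $\chi(S)>0$. Hence some member of the pencil is not injective, say $\theta\wedge\eta=0$ with $\theta,\eta\neq0$.

The form $\theta$ spans a saturated subsheaf $\mathcal O_X(Z)$ of $\Omega^1_X(\log D^+)$, so $\eta$ is a section of $K+Z$. Since $h^0(K)=0$, we get $h^1(\mathcal O_Z)=h^0(\omega_Z)>0$. ∎

**Lemma 6.2.** *There is a fibration $X\to\mathbb P^1$ of positive genus for which $D^+$ has exactly one horizontal component.*

*Proof.* **Step 1: local primitives.** Let $Z_0$ be a connected component of $Z$. The form $\theta$ is closed, and its residues are constant along the components of $D^+$. So $\theta$ has no poles near $Z_0$. It restricts to zero on each component of $Z_0$. Hence $\theta=dh$ in a small neighborhood of $Z_0$, where $h$ is holomorphic and vanishes on $Z_0$.

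A component of $Z_0$ along which $h$ has order $\mu$ appears in $Z$ with coefficient $\mu$ if it lies in $D^+$, and with coefficient $\mu-1$ otherwise. Therefore
$$\operatorname{div}h=Z_0+V+C.$$
Here $V$ is the sum of the components of $Z_0$ not in $D^+$, and $C$ is a reduced, possibly empty union of curve germs not in $D^+$.

Let $\Phi$ be the nearby fiber $\{h=t\}\cap U$. It has one boundary circle for each branch of $C$, and punctures on $D^+$. The monodromy permutes its connected components transitively.

If $h^1(\mathcal O_{Z_0})>0$, then $\Phi$ has positive genus. Indeed, near each boundary circle $h$ is a trivial family of annuli. Gluing in trivial families of discs makes $h$ proper. If $\Phi$ had genus zero, then $Z_0$ would be supported in a fiber of a $\mathbb P^1$-fibration, forcing $h^1(\mathcal O_{Z_0})=0$.

**Step 2: counting zeros.** Put $T=(D^++\operatorname{div}h)_{\rm red}$. For every $Z_0$, blow up points of $Z_0\cap D^+$ until $T$ is snc near $D^+$ and $V+C$ meets only those components of $D^+$ which lie in $Z_0$. This changes neither $U$ nor $\Phi$. The exceptional curves become components of both $D^+$ and $Z$, and we keep the notation.

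For a component $\Gamma$ of $Z_0$ put
$$b(\Gamma)=(K+D^+-Z)\cdot\Gamma=(K+T)\cdot\Gamma=2p_a(\Gamma)-2+\beta_T(\Gamma).$$
If $\Gamma\subseteq V$, then $2p_a(\Gamma)-2+\Gamma\cdot D^+\geq0$, because $U$ is affine and contains no $\mathbb C^1$. Hence
$$b(\Gamma)\geq\Gamma\cdot(V+C-\Gamma)\geq0.\tag{7}$$

Let $Q$ be a connected component of the union of the curves common to $Z_0$ and $D^+$. There is at least one, since $U$ is affine. Let $\Phi_Q$ be the part of $\Phi$ near $Q$. Over the smooth points of $T$ on a component $\Gamma$, the nearby fiber is an unramified cover of degree $\mu_\Gamma$. This gives A'Campo's formula
$$b(Q):=\sum_{\Gamma\subseteq Q}\mu_\Gamma b(\Gamma)=-e(\Phi_Q).$$

The divisor $D^+$ is connected and contains the poles of $\theta$. So $Q$ meets a *horizontal* branch of $D^+$, that is, one on which $h$ is nonconstant. Thus each component of $\Phi_Q$ has a puncture. It is not isomorphic to $\mathbb C^1$, so $b(Q)\geq0$.

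If $b(Q)=0$ and $Q$ meets $V+C$, then the components of $\Phi_Q$ are punctured discs. In this case $Q$ meets exactly one horizontal branch, and meets $V+C$ exactly once.

The number of isolated zeros of $\theta$ is $c_2(\Omega^1_X(\log D^+)(-Z))\geq0$. Hence
$$1=e(U)\geq Z\cdot(K+D^+-Z)=\sum_{Z_0}\Big(\sum_{\Gamma\subseteq V}(\mu_\Gamma-1)b(\Gamma)+\sum_Qb(Q)\Big).\tag{8}$$
All terms on the right are nonnegative integers, and $\mu_\Gamma\geq2$ for $\Gamma\subseteq V$.

**Step 3: conclusion.** By Lemma 6.1 and Step 1, we can fix $Z_0$ such that $\Phi$ has positive genus.

Assume first that $b(\Gamma)=0$ for all $\Gamma\subseteq V$. By (7), the part of $\Phi$ near $V$ consists of annuli, so $-e(\Phi)=\sum b(Q)\leq1$. Hence $\Phi$ is a torus with one puncture and no boundary.

Assume now that $b(\Gamma)>0$ for some $\Gamma\subseteq V$. By (8), we have $b(\Gamma)=1$ and $\mu_\Gamma=2$, and all other terms vanish. Each $Q$ meets $V+C$ once. By (7), any other component of $V$ is disjoint from the rest of $V+C$. Since $Z_0$ is connected, $V=\Gamma$.

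If $p_a(\Gamma)=0$, then $\Gamma$ meets $T-\Gamma$ transversally in three points. Then $\Phi$ is an unramified double cover of a pair of pants, with collars attached. It has genus zero, a contradiction. So $p_a(\Gamma)=1$ and $\beta_T(\Gamma)=\Gamma\cdot D^+=1$. It follows that there is a single $Q$, and that $C=0$.

In both cases $C=0$, and exactly one horizontal branch of $D^+$ meets $Z_0$. So the nearby level curves of $h$ are complete, and their components are fibers of the required fibration. ∎

**Proposition 6.3.** *The surface $U$ is isomorphic to the open part of one of $\mathcal E_1,\dots,\mathcal E_6$.*

*Proof.* Let $G$ be the intersection of $U$ with a general fiber from Lemma 6.2. A unit on $U$ has the same order at all punctures of $G$, so it is constant on $G$. Thus all units come from the base. Since they have rank two, $D^+$ contains at least three fibers.

We have $e(G)\leq-1$ and $e(U)=1$. By Lemma 2.2, $D^+$ contains exactly three fibers, $G$ is a once-punctured torus, and $U$ has no degenerate fibers. So $U$ is the complement of a section and three fibers in a relatively minimal rational elliptic surface, whose other fibers are smooth.

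The divisor $D^+$ has two independent cycles, so exactly two of the three fibers are multiplicative. Its components span $\operatorname{NS}_{\mathbb Q}(X)$, so the Mordell–Weil group is finite. Miranda and Persson [MP] classified rational elliptic surfaces with finite Mordell–Weil group. Exactly six have at most three singular fibers, two of which are multiplicative. Each is determined by its fiber types, which are listed in the Table. ∎

*Proof of Theorem 1.2.* Assume that $S$ is not in Pełka's list and has $m\geq2$ disjoint bubbles.

If $\chi(S)=0$, apply Lemma 3.2 to these bubbles. By Proposition 4.1, Lemma 5.1 and Proposition 5.2, we have $m=2$, and their complement in $S$ is the open part of some $\mathcal K_i$.

If $\chi(S)>0$, apply Proposition 6.3 to two of them. The surface $U$ is fibered over a thrice-punctured line with fibers of genus one, so it contains no $\mathbb C^*$. Hence again $m=2$.

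In both cases Lemma 3.1 shows that $S$ arises from the given pair. Its hypothesis holds for $\mathcal K_i$ by Lemma 4.2, and for $\mathcal E_j$ because the section is branching.

For $\mathcal K_i$, the converse follows from Section 4 and Remark 5.3. For $\mathcal E_j$, let $H$ be the section, $F_1,F_2$ the multiplicative fibers, and $F_3$ the additive one. The boundary is a tree exactly when there is one center on each of the cycles $F_1$ and $F_2$. The two bubbles then have multiplicities $m_1,m_2\geq2$ in their fibers. The relations among the components of $R$ are spanned by $F_1\equiv F_3$ and $F_2\equiv F_3$. So every choice of weights gives a ℚ-homology plane, and the completion is minimal.

Since $K_Y\sim-F_1\sim-F_2$, we have
$$2K_Y+R\sim H+(F_3)_{\rm red}.$$
This divisor has $h^0=1$. It is big, because $H+F_3$ is nef and has square $1$. As in Lemma 4.2, both properties pass to $2K+D$. So $S$ is of log general type, $\chi(S)=1$ and $\kappa(K+\frac12D)=2$. Finally, the fibration $S\to\mathbb C^1$ has two multiple fibers, so $H_1(S;\mathbb Z)$ surjects onto $\mathbb Z_{m_1}\oplus\mathbb Z_{m_2}$. ∎

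## 7. The number of twigs

**Proposition 7.1.** *If $\chi(S)>0$, then $\sum_T(1-1/d(T))\leq6$, and $D$ has at most $11-\chi(S)$ maximal twigs.*

*Proof.* Let $(X,D)\to(\bar X,\bar D)$ be the contraction of all maximal twigs. Near each singular point, the new pair is a cyclic quotient of the plane with one coordinate axis. The divisor $L=K_{\bar X}+\bar D$ pulls back to $P$. The reflexive sheaf $\Omega^{[1]}_{\bar X}(\log\bar D)$ is an orbifold vector bundle with $c_1=L$ and $c_2=e(S)=1$, see [Me, 10.8].

By Lemma 2.1(e), this sheaf contains $\mathcal O(-K_{\bar X})$. Let $\mathcal O(B)$ be the saturation. Then $B+K_{\bar X}$ is linearly equivalent to an effective divisor. Counting isolated zeros gives $B\cdot(L-B)\leq1$.

If $B\cdot L>1$, then $B^2>0$, so $B$ is big. This contradicts Bogomolov–Sommese vanishing for log canonical pairs [GKKP, Theorem 7.2], which gives $\kappa(B)\leq1$. Hence $-K\cdot P\leq B\cdot L\leq1$, and
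$$P\cdot D=P^2-K\cdot P\leq4.$$
By Lemma 2.1(d), this is the first assertion. Since $\operatorname{ind}(T)\geq1/d(T)$, the number of maximal twigs is at most
$$\sum_T\operatorname{ind}(T)+\sum_T\Big(1-\frac1{d(T)}\Big)\leq(5-\chi(S))+6.\qquad∎$$

*Proof of Theorem 1.6.* By Proposition 7.1, Theorem 1.4 and [Pe, Corollary 1.7(a)], we may assume that $S$ arises from a special pair. An expansion with $n$ centers creates at most $2n$ tips. So it suffices to show that the boundary $D'$ of the minimal resolution has at most $10-2n$ tips.

There is one tip over each singular point of $Y$. Let $t_p$ be the number of tips over a singular point $p$ of $R$. The resolutions of simple singularities give $t_p=0$ for an ordinary node, and $t_p=3-r_p$ otherwise.

Assume $\rho(Y)=2$. For a fiber $F$, let $t(F)$ be the number of tips of $D'$ in its preimage. We claim that
$$t(F)+\sum_{p\in F}(r_p-1)\leq2\varepsilon(F).$$
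A singular point of $R$ contributes at most $2$ to the left side, and an ordinary node contributes $1$. The claim now follows from the list of fibers in Section 5.2, unless $F$ itself gives a tip. In that case $F$ is a smooth fiber in $R$ containing only one singular point of $R$, and the left side is at most $3<2\varepsilon(F)$.

Summing over $F$ and using (4), we get $\sum t(F)\leq9-2n$.

It remains to see that there is at most one horizontal tip. If all double fibers lie in $R$, there is none. Otherwise some horizontal component passes through a singular point of $Y$. A horizontal tip avoids these points, so it has even degree over the base. As $R\cdot F=4$, there is at most one.

Assume $\rho(Y)=1$. By (1), $p_a(\hat D)=K_Y^2\leq3$. Let $\delta_p$ be the delta invariant of $R$ at $p$. Then (4) gives $\sum_p(\delta_p-r_p+1)\leq3-n$. So at most $3-n$ singular points of $R$ are not ordinary nodes, and $\sum t_p\leq6-2n$. By Lemma 5.1, at most one component of $R$ gives a tip. Adding the three tips over $\operatorname{Sing}Y$, we get at most $10-2n$.

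For sharpness, consider the tower in Pełka's list over the tricuspidal quartic and its bitangent. The resolved boundary has eight tips, and an expansion with weight $\frac23$ adds two more. ∎

## 8. Automorphisms and plane models

The two examples below prove Proposition 1.7. We use the fact that a smooth affine surface with $e=1$ and $b_1=0$ is a ℚ-homology plane.

**Example 8.1.** This is an affine analogue of Beauville's quotient of a product of Fermat curves. Let $C=\{x^3+y^3=1\}\subseteq\mathbb C^2$. Let $G=\mu_3^2$ act on $C\times C$ by
$$(a,b)\cdot(x,y,z,w)=(ax,\ by,\ abz,\ ab^{-1}w).$$
An element has a fixed point on the first factor only if $a=1$ or $b=1$. It has one on the second factor only if $a=b^{\pm1}$. So the action is free.

The quotient $S$ is smooth, affine and of log general type, and $e(S)=(-3)^2/9=1$. The quotient of each factor by $G$ is $\mathbb C^1$, so $b_1(S)=0$. Thus $S$ is a ℚ-homology plane. The group $\mu_3^4/G$, of order $9$, acts on it faithfully.

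Let $\bar C$ be the projective closure of $C$. Only the subgroups $\{b=1\}$ and $\{a=b\}$ have fixed points on $\bar C\times\bar C$, nine each. They act on the tangent spaces with weights $(a,a^2)$ and $(a^2,a^2)$, respectively. So $(\bar C\times\bar C)/G$ has numerically trivial canonical class, three points of type $\mathrm A_2$, and three of type $\frac13(1,1)$.

On its minimal resolution $X$, the boundary $D$ consists of the exceptional curves and two further curves. These two meet once, and each meets three exceptional chains. So $(X,D)$ is the minimal log smooth completion of $S$. If $T_1,T_2,T_3\subseteq D$ are the exceptional $(-3)$-curves, then
$$K\equiv-\tfrac13(T_1+T_2+T_3).$$

Let $\tau\colon X\to\mathbb P^2$ be any birational morphism. Intersecting $K$ with the pullback of a line gives $\sum\deg\tau_*T_i=9$. So some component of $\tau_*D$ has degree at least $3$.

The same formula gives $\chi(S)=K\cdot(K+D)=1$. There are no bubbles, because $\bar C\times\bar C$ contains no rational curve.

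**Example 8.2.** Let $\zeta=e^{\pi i/3}$ and $E=\mathbb C/\mathbb Z[\zeta]$. Following Hirzebruch [Hi], consider the four elliptic curves
$$x=0,\qquad y=0,\qquad x=y,\qquad x=\zeta y$$
in $E\times E$. Any two meet transversally, only at the origin. Their complement $U$ is affine, with $e(U)=3$. It is of log general type: after blowing up the origin, the sum of the canonical divisor and the four proper transforms is nef, with square $3$.

Multiplication by $\zeta^2$ has nine fixed points. Each of the four curves contains three of them, including the origin, so none lies in $U$. Hence $S=U/\mu_3$ is smooth and $e(S)=1$. The four curves are numerically independent, so $H^1(U;\mathbb Q)=H^1(E\times E;\mathbb Q)$, which has no $\mu_3$-invariants. Thus $S$ is a ℚ-homology plane of log general type.

Any two of the four direction vectors form a basis of $\mathbb Z[\zeta]^2$. So $\mathrm{GL}_2(\mathbb Z[\zeta])$ maps any ordered triple of the curves to any other. The four slopes are equianharmonic, so every even permutation of the curves is realized in this way. Together with the six scalar units, this gives a group of order $72$ acting on $U$. Its quotient by $\mu_3$ has order $24$ and acts faithfully on $S$.

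## Table

For $\mathcal K_i$, the surface $Y$ is the quotient of $\mathbb P^1\times\mathbb P^1$ by $(x,y)\mapsto(-x,-y)$, and $R$ is the image of the listed curves.

For $\mathcal E_j$, the surface $Y$ is the rational elliptic surface with a section and the listed singular fibers. The curve $R$ is the union of these fibers and the zero section.

| Pair | Configuration |
|---|---|
| $\mathcal K_1$ | $x=\pm i$; $\ y=0$; $\ y=x+x^{-1}$; $\ y=\pm2$ |
| $\mathcal K_2$ | $x=\pm i$; $\ y=x$; $\ y=x^{-1}$; $\ y=\pm i$ |
| $\mathcal K_3$ | $x=\pm1$; $\ y=0$; $\ y=\infty$; $\ y=\frac{x-1}{x+1}$; $\ y=-\frac{x+1}{x-1}$ |
| $\mathcal E_1$ | $\mathrm I_1,\ \mathrm I_1,\ \mathrm{II}^*$ |
| $\mathcal E_2$ | $\mathrm I_1,\ \mathrm I_2,\ \mathrm{III}^*$ |
| $\mathcal E_3$ | $\mathrm I_1,\ \mathrm I_3,\ \mathrm{IV}^*$ |
| $\mathcal E_4$ | $\mathrm I_1,\ \mathrm I_1,\ \mathrm I_4^*$ |
| $\mathcal E_5$ | $\mathrm I_1,\ \mathrm I_4,\ \mathrm I_1^*$ |
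| $\mathcal E_6$ | $\mathrm I_2,\ \mathrm I_2,\ \mathrm I_2^*$ |

## References

[FZ] H. Flenner, M. Zaidenberg, *ℚ-acyclic surfaces and their deformations*, Contemp. Math. 162 (1994), 143–208.

[GKKP] D. Greb, S. Kebekus, S. Kovács, T. Peternell, *Differential forms on log canonical spaces*, Publ. Math. IHÉS 114 (2011), 87–169.

[Gu] R. V. Gurjar, *A new proof of Suzuki's formula*, Proc. Indian Acad. Sci. Math. Sci. 107 (1997), 237–242.

[GM] R. V. Gurjar, M. Miyanishi, *Affine lines on logarithmic ℚ-homology planes*, Math. Ann. 294 (1992), 463–482.

[Hi] F. Hirzebruch, *Chern numbers of algebraic surfaces: an example*, Math. Ann. 266 (1984), 351–356.

[KNS] R. Kobayashi, S. Nakamura, F. Sakai, *A numerical characterization of ball quotients for normal surfaces with branch loci*, Proc. Japan Acad. Ser. A 65 (1989), 238–241.

[Me] G. Megyesi, *Chern classes of ℚ-sheaves*, Chapter 10 of *Flips and abundance for algebraic threefolds*, Astérisque 211 (1992).

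[MP] R. Miranda, U. Persson, *On extremal rational elliptic surfaces*, Math. Z. 193 (1986), 537–558.

[Mi] Y. Miyaoka, *On the Chern numbers of surfaces of general type*, Invent. Math. 42 (1977), 225–237.

[Pa] K. Palka, *Cuspidal curves, minimal models and Zaidenberg's finiteness conjecture*, J. Reine Angew. Math. 747 (2019), 147–174.

[Pe] T. Pełka, *Smooth ℚ-homology planes satisfying the Negativity Conjecture*, arXiv:2111.09778.

[To] K. Tono, *On the number of the cusps of cuspidal plane curves*, Math. Nachr. 278 (2005), 216–221.

[ZO] M. Zaidenberg, S. Orevkov, *On rigid rational cuspidal plane curves*, Russian Math. Surveys 51 (1996), 179–180.
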